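\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GB}{\mathcal{G}_{\prec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\UGB}{\mathrm{UGB}}

\begin{document}

\title[Universal Gr\"obner bases]{On the universal Gr\"obner bases of toric ideals of bidirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tatakis and Thoma described the universal Gr\"obner basis of the toric ideal of a simple graph. We describe it for every integer matrix whose columns have $\ell_1$-norm at most two. For each primitive binomial we also determine the term orders on its variables for which it belongs to the reduced Gr\"obner basis. As a consequence, lexicographic and reverse lexicographic orders do not produce the whole universal Gr\"obner basis of a graph. Finally we prove that the bound two is sharp: if any one type of column of larger norm is allowed besides the edges of a graph, it is coNP-hard to decide whether a primitive binomial belongs to the universal Gr\"obner basis. The problem is also coNP-hard for $3$-uniform hypergraphs and for weighted oriented graphs.
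\end{abstract}

\maketitle

\section{Introduction}

An ideal of a polynomial ring $K[x_1,\dots,x_m]$ over a field has only finitely many reduced Gr\"obner bases. Their union is called the \emph{universal Gr\"obner basis} of the ideal, and it is a Gr\"obner basis for every term order, see \cite{St}.

Let $A$ be an $n\times m$ integer matrix with nonzero columns $a_1,\dots,a_m$. We write $u\in\Z^m$ as $u^+-u^-$, where $u^+,u^-\in\N^m$ have disjoint supports, and put $B_u=x^{u^+}-x^{u^-}$. The \emph{toric ideal} $I_A$ is generated by the binomials $B_u$ with $u\in\ker_\Z A$. We do not assume that it is positively graded. A nonzero $u\in\ker_\Z A$, and also its binomial, is \emph{primitive} if $0$ and $u$ are the only $z\in\ker_\Z A$ with $z^+\le u^+$ and $z^-\le u^-$. The primitive binomials form the \emph{Graver basis} $Gr_A$, and those of minimal support form the set $C_A$ of \emph{circuits}. We denote by $\GB$ the reduced Gr\"obner basis of $I_A$ for a term order $\prec$ and by $U_A$ the universal Gr\"obner basis. Binomials in these sets are considered up to sign. The following inclusions are due to B.~Sturmfels \cite[Proposition 4.11]{St}.

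\begin{proposition}
$C_A\subseteq U_A\subseteq Gr_A$.
\end{proposition}

For the incidence matrix of a simple graph all three sets are known. The circuits were found by R.~Villarreal \cite{Vi}, and the Graver basis by E.~Reyes, Ch.~Tatakis and A.~Thoma \cite{RTT}, following work of H.~Ohsugi and T.~Hibi \cite{OH}. Tatakis and Thoma \cite[Theorem 3.4]{TT} proved that a primitive binomial of a simple graph is in $U_A$ if and only if every cyclic block of its walk contains edges from both monomials. Y.~Stamatiou and Tatakis \cite{StT} turned this into a polynomial time test. For signed graphs, J.~Huh, S.~Kim and B.~Park \cite{HKP} determined the Graver basis. For weighted oriented graphs, introduced in this context in \cite{BKLO}, R.~Nanduri and T.~K.~Roy \cite{NR} determined the circuits. We know of no description of $U_A$ for either class.

For general matrices, Sturmfels and R.~Thomas \cite{ST} identified the elements of $U_A$, in the positively graded case, with edge directions of the convex hulls of the fibers. Adjacency on such polytopes has a simple description for $0/1$ $b$-matchings \cite{H}, but it is hard to decide in general \cite{P}. D.~Cifuentes and S.~Onn \cite{CO} showed that recognizing primitive binomials is coNP-hard, and S.~Petrovi\'c, Thoma and M.~Vladoiu \cite{PTV} showed that hypergraphs encode all positively graded toric ideals. By Lawrence lifting, the result of \cite{CO} makes it hard to recognize the elements of $U_A$ as well. However $U_A=Gr_A$ for Lawrence liftings, so this says nothing about the step from $Gr_A$ to $U_A$, which is the step made in \cite{TT}.

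In this article we extend the theorem of Tatakis and Thoma and show where such extensions must stop. Section 2 treats the primitive binomials of matrices with $\|a_e\|_1\le2$ for all $e$. This class contains all signed graphs, all sets of monomials of degree at most two, and all subsets of the root systems of types $A$, $B$, $C$ and $D$. In Section 3 we describe $U_A$ for these matrices (Theorem \ref{main}). We deduce this from a finer result, which to our knowledge is new even for simple graphs: an explicit list of inequalities that decides for which term orders on its variables a primitive binomial belongs to the reduced Gr\"obner basis (Theorem \ref{orders}). In Section 4 we prove a dichotomy (Theorem \ref{dichotomy}). For every class of matrices that is defined by types of columns and contains the graphs, either Theorem \ref{main} applies, or it is coNP-hard to decide whether a given primitive binomial is in $U_A$. Moreover, unless $\mathrm{P}=\mathrm{NP}$, there is no efficiently checkable criterion for $3$-uniform hypergraphs or for weighted oriented graphs.

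\section{Toric ideals of bidirected graphs}

In this section we assume that $\|a_e\|_1\le 2$ for every column. Then $A$ is the incidence matrix of a \emph{bidirected graph} $G$, see \cite{EJ}. The vertices of $G$ are the rows of $A$ and one extra vertex $o$, the \emph{root}. The column $a_e$ gives an edge $e$, which is
\begin{itemize}
\item an edge from $v$ to $v'$, if $a_e$ has entries $\pm1$ in the two rows $v$ and $v'$;
\item a loop at $v$, if its only nonzero entry is $\pm2$, in row $v$;
\item an edge from $v$ to $o$, if its only nonzero entry is $\pm1$, in row $v$.
\end{itemize}
Every edge has two ends. An end of $e$ at $v\ne o$ carries the sign of the entry of $a_e$ in row $v$.

For $u\in\Z^m$ let $G_u$ be the subgraph formed by the edges with $u_e\neq0$. An edge of $G_u$ is \emph{positive} if $u_e>0$ and \emph{negative} if $u_e<0$. The \emph{charge} of an end of $e$ at $v\neq o$ is $u_e$ times the sign of that end. Thus $Au=0$ means that the charges add up to zero at every vertex other than the root. Loops and pairs of parallel edges count as cycles. A loop is a block by itself, and a \emph{cut vertex} is a vertex that lies in more than one block.

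The next theorem is in \cite{RTT} for simple graphs and in \cite{HKP} for signed simple graphs. We include a proof, since we need loops, parallel edges and the root.

\begin{theorem}\label{graver}
A nonzero $u\in\ker_\Z A$ is primitive if and only if $G_u$ is connected and
\begin{enumerate}
\item every block of $G_u$ is a cycle on which $|u_e|=1$, or a cut edge with $|u_e|=2$;
\item the root lies in at most one block, and every other vertex in at most two;
\item at a cut vertex the charges add up to $2$ in one block and to $-2$ in the other.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of necessity]
Replace each edge $e$ by $|u_e|$ copies, whose ends away from the root have charge $\pm1$. Call a set of copies \emph{balanced} if its charges add up to zero at every $v\ne o$. Since $u$ is primitive, no nonempty proper subset of the copies is balanced.

At every $v\ne o$ pair the ends of charge $1$ with those of charge $-1$. The pairs link the copies into balanced trails, each of which is closed or runs from $o$ to $o$. Hence there is only one trail. It is a closed walk $W$ that uses every copy once and passes through $o$ at most once. At each passage through a vertex $v\neq o$ it arrives and leaves by ends of opposite charges. Call the charge of the leaving end the \emph{sign} of the passage.

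In any walk with these properties, two passages through the same vertex have opposite signs, because otherwise the part of the walk between them is balanced. So $W$ passes through each vertex at most twice. Suppose that it passes twice through $v$. The two passages cut $W$ into two parts, and in each part the first and the last end have the same charge. We may therefore traverse one part backwards. This gives another walk with the same properties, and it changes the signs of the passages inside that part. If a vertex $v'\ne v$ occurred in both parts, the new walk would pass through $v'$ twice with the same sign. Hence the two parts meet only in $v$.

By induction on the number of repeated vertices, all blocks of the graph of copies are cycles, a vertex passed twice lies in two blocks, and a vertex passed once lies in one. At a vertex passed twice, the two ends in the same block are the first and last end of one part, so they have the same charge. This gives (2) and (3). A loop has only one copy, since no vertex has four ends of the same charge. Two copies of any other edge form a cycle, and so a whole block. This gives (1).
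\end{proof}

Let $u\in\ker_\Z A$ be nonzero, with $G_u$ connected, and suppose that (1)--(3) hold. A \emph{joint} is a vertex of $G_u$ that is a cut vertex or the root. A vertex that is not a joint lies on a cycle, and the charges there are $1$ and $-1$. A cycle of $G_u$ is \emph{inner} if it contains at least two joints. The joints cut an inner cycle into paths, which we call its \emph{arcs}. The \emph{branch} of a block $B$ at a joint $v$ of $B$ consists of the edges that can be reached from $v$ without using $B$. The branch at the root is empty. The edges of $G_u$ are partitioned into $B$ and its branches.

If $\supp z\subseteq\supp u$, the \emph{ratio} of $z$ is the function $r_z(e)=z_e/u_e$ on the edges of $G_u$.

\begin{lemma}\label{parity}
Let $z\in\ker_\Z A$ with $\supp z\subseteq \supp u$.
\begin{enumerate}
\item[(i)] $r_z$ is constant on every arc, and on every block that is not an inner cycle.
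\item[(ii)] The values of $r_z$ on an inner cycle are integers of the same parity.
\item[(iii)] If $r_z$ is constant on every inner cycle, then $z\in\Z u$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a vertex that is not a joint, the equation $Az=0$ says that $r_z$ has the same value on the two edges. This proves (i).

Let $v$ be a cut vertex and $B$ a block containing it. Let $t_v$ be the average of $r_z$ over the ends at $v$ that belong to $B$. By (1) and (3), $B$ contributes $\pm2t_v$ to row $v$ of $Az$, and the other block at $v$ gives the same number $t_v$. The vertex $v$ separates $G_u$ into two sides, and one of them, say $S$, does not contain the root. The vector $\sum_{e\in S}z_ea_e$ has the entry $\pm2t_v$ in row $v$ and is zero in all other rows. Each $a_e$ with $e\in S$ has an even sum of entries. Hence $t_v$ is an integer.

On a cycle $r_z(e)=\pm z_e$ is an integer. The values on two arcs of a cycle that meet at a cut vertex $v$ add up to $2t_v$. At most one joint of the cycle is not a cut vertex, so (ii) follows.

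In (iii), $r_z$ is constant on every block, and it equals $t_v$ on both blocks at a cut vertex $v$. So it is constant on $G_u$. The constant is an integer, because either there is a cut vertex or $G_u$ is a cycle.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{graver}]
If $z\in\ker_\Z A$ satisfies $z^+\le u^+$ and $z^-\le u^-$, then $0\le r_z\le1$. By (ii), $r_z$ is constant on every inner cycle, and by (iii), $z$ is $0$ or $u$.
\end{proof}

For an arc $\pi$ of an inner cycle $B$, let $c_\pi$ be the vector supported in $\supp u$ with ratio
\[
r_{c_\pi}(e)=\begin{cases}2&\text{if $e$ lies on $\pi$},\\
1&\text{if $e$ lies in the branch of $B$ at an endpoint of $\pi$},\\
0&\text{otherwise}.\end{cases}
\]
By (3), $c_\pi\in\ker_\Z A$. Every joint of $B$ is an endpoint of exactly two arcs of $B$, so
\begin{equation}\label{sum}
\sum_{\pi\subset B}c_\pi=2u .
\end{equation}

\section{Universal Gr\"obner bases}

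We begin with two small examples. For $A=(1\ \ 1\ \ 2)$ the binomial $x_1x_2-x_3$ is primitive. It is not in $U_A$, because $x_1-x_2\in I_A$. For $A=(1\ \ {-1}\ \ 2)$ the binomial $x_1-x_2x_3$ belongs to the reduced lexicographic Gr\"obner basis. In both cases $G_u$ consists of a loop and an inner cycle of length two through the root. The two edges of the inner cycle lie in the same monomial in the first case and in different monomials in the second.

\begin{definition}
Let $\|a_e\|_1\le2$ for all $e$ and let $u$ be primitive. An inner cycle of $G_u$ is \emph{pure} if its edges are all positive or all negative. The vector $u$ is \emph{mixed} if no inner cycle is pure.
\end{definition}

In a simple graph a cycle that is not inner has a vertex that is not a joint, and there a positive edge meets a negative one. So for simple graphs this is the notion of \cite{TT}. In general a cycle that is not inner, such as a loop, may have all its edges in one monomial, and no condition is imposed on it.

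The next two lemmas hold for every integer matrix. We extend a term order to a total order on the group $\Z^m$ by writing $z\succ z'$ if $x^{(z-z')^+}\succ x^{(z-z')^-}$. For $u\in\ker_\Z A$ put
\[
Z(u)=\{z\in\ker_\Z A:\ u^-+z\ge0\}.
\]
Then $u^-+Z(u)=\{y\in\N^m:Ay=Au^+\}$ is the \emph{fiber} of $u$. If $z\in\ker_\Z A$ is supported in $\supp u$, then $z\in Z(u)$ exactly when $z_e/u_e\ge0$ for $u_e>0$ and $z_e/u_e\le1$ for $u_e<0$.

\begin{lemma}\label{criterion}
Let $u\in\ker_\Z A$ and $u\succ0$. Then $B_u\in\GB$ if and only if every $z\in Z(u)$ satisfies $z\succeq0$, and satisfies $z\succeq u$ whenever $z_e>0$ for some $e$ with $u_e>0$.
\end{lemma}

\begin{proof}
We have $B_u\in\GB$ if and only if $x^{u^-}$ is standard and $x^{u^+}/x_e$ is standard for every $e$ with $u_e>0$. A monomial is standard if and only if it is the smallest monomial of its $A$-degree. Multiplication by $x_e$ identifies the monomials of the same $A$-degree as $x^{u^+}/x_e$ with the monomials $x^{u^-+z}$, $z\in Z(u)$, that have $z_e>0$.
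\end{proof}

For positively graded ideals the following lemma is a consequence of \cite{ST}. Our proof needs no grading.

\begin{lemma}\label{obstruction}
Let $0\neq u\in\ker_\Z A$. If $2u=z_1+\dots+z_k$ with $k\ge2$ and $z_i\in Z(u)\setminus\{0,u\}$, then $B_u\notin U_A$.
\end{lemma}

\begin{proof}
The points $y_i=u^-+z_i$ of the fiber differ from $u^+$ and $u^-$, and
\[
y_1+\dots+y_k=\alpha u^++\beta u^-,\qquad \alpha,\beta\in\N,\quad\alpha+\beta=k.
\]
We use only this statement, which is symmetric in $u^+$ and $u^-$. So it suffices to exclude that $B_u\in\GB$ with $u\succ0$. Suppose that this holds, and let $y_1,\dots,y_j$ be the points whose support meets that of $u^+$. By Lemma \ref{criterion}, $y_i\succ u^+$ for $i\le j$ and $y_i\succ u^-$ for $i>j$. If $j\ge\alpha$, then
\[
\textstyle\sum_i y_i\succ ju^++(k-j)u^-\succeq\alpha u^++\beta u^-.
\]
If $j<\alpha$, then $k-j>\beta$, and $y_1+\dots+y_j\ge\alpha u^+$ holds coordinatewise. Hence
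\[
\textstyle\sum_i y_i\succ\alpha u^++(k-j)u^-\succeq\alpha u^++\beta u^-.
\]
Both cases are contradictory.
\end{proof}

For the rest of this section $\|a_e\|_1\le2$ for all $e$.

\begin{proposition}\label{pure}
If $u$ is primitive and $G_u$ has a pure inner cycle, then $B_u\notin U_A$.
\end{proposition}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may assume that the edges of the pure cycle are positive. For each of its arcs $\pi$ the ratio of $c_\pi$ is nonnegative, and it is at most $1$ on the negative edges. So $c_\pi\in Z(u)\setminus\{0,u\}$. There are at least two arcs, and Lemma \ref{obstruction} applies to \eqref{sum}.
\end{proof}

Call an arc \emph{positive} if all its edges are positive and \emph{negative} if all its edges are negative. We define
\[
g_\pi=c_\pi-u\quad\text{for a positive arc $\pi$},\qquad g_\pi=-c_\pi\quad\text{for a negative arc $\pi$}.
\]
Let $B$ be the cycle that contains $\pi$. If $\pi$ is positive, the ratio of $g_\pi$ is $1$ on $\pi$ and $-1$ on the rest of $B$. If $\pi$ is negative, it is $-2$ on $\pi$ and $0$ on the rest of $B$. On every other block it is constant, equal to $0$ or $-1$. In particular,
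\begin{equation}\label{sign}
r_{g_\pi}(e)\le0\quad\text{unless $\pi$ is positive and $e$ lies on $\pi$}.
\end{equation}

The next theorem shows that these vectors control the whole fiber of $u$ on its support, although that fiber may be very large or infinite.

\begin{theorem}\label{orders}
Let $u$ be primitive and let $\prec$ be a term order with $u\succ0$. If $B_u\in\GB$, then
\begin{equation}\label{ineq}
g_\pi\succ0\quad\text{for every positive arc and every negative arc $\pi$ of $G_u$}.
\end{equation}
The converse holds provided that every monomial of the fiber which involves a variable outside $\supp u$ is larger than $x^{u^+}$.
\end{theorem}

The proviso holds for every order that eliminates the variables outside $\supp u$. It is vacuous if $u$ has full support, and also if $A$ is the incidence matrix of a simple graph of which $G_u$ is an induced subgraph. In these last two cases \eqref{ineq} describes all term orders for which $B_u\in\GB$ has the initial term $x^{u^+}$.

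\begin{proof}
Suppose that $B_u\in\GB$. By Proposition \ref{pure}, $u$ is mixed. If $\pi$ is a positive arc, then $c_\pi\in Z(u)\setminus\{u\}$, and $c_\pi$ is positive on the edges of $\pi$. Lemma \ref{criterion} gives $c_\pi\succ u$. If $\pi$ is a negative arc, then $u-c_\pi$ has ratio $-1$ on $\pi$ and ratio $0$ or $1$ elsewhere, so it lies in $Z(u)\setminus\{u\}$. The cycle of $\pi$ has a positive edge, and there the ratio is $1$. Lemma \ref{criterion} gives $u-c_\pi\succ u$. This proves \eqref{ineq}.

For the converse we check the conditions of Lemma \ref{criterion} for each $z\in Z(u)$. If $\supp z\not\subseteq\supp u$, then $z\succ u\succ0$ by the proviso. So let $\supp z\subseteq\supp u$.

For an inner cycle $B$ let $\varepsilon_B\in\{0,1\}$ be the common parity of the values of $r_z$ on $B$, given by Lemma \ref{parity}. On a positive edge of $B$ we have $r_z\ge0$, and hence $r_z\ge\varepsilon_B$. On a negative edge we have $r_z\le1$, and hence $r_z\le\varepsilon_B$. (This is the rounding behind the blossom inequalities of \cite{EJ}.) Since $r_z$ is constant on arcs, there are $n_\pi\in\N$ such that on an arc $\pi$ of $B$
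\[
r_z=\begin{cases}\varepsilon_B+2n_\pi&\text{if $\pi$ is positive},\\
\varepsilon_B-2n_\pi&\text{if $\pi$ is negative},\\
\varepsilon_B&\text{otherwise}.\end{cases}
\]
The ratio of $z-\sum_\pi n_\pi g_\pi$, with the sum over all positive and negative arcs of $G_u$, is therefore constant on every inner cycle. By Lemma \ref{parity}(iii),
\[
z=\mu u+\sum_\pi n_\pi g_\pi\qquad\text{for some }\mu\in\Z.
\]
By \eqref{ineq}, $z\succeq\mu u$. It remains to show that $\mu\ge0$, and that $\mu\ge1$ if $z_e>0$ for a positive edge $e$.

Suppose that $n_\pi>0$ for a positive arc $\pi$ of some cycle $B$. Comparing ratios on $\pi$ and using \eqref{sign}, we get $\varepsilon_B+2n_\pi\le\mu+n_\pi$, and so $\mu\ge1$. If there is no such arc, then \eqref{sign} gives $0\le r_z(e)\le\mu$ on every positive edge $e$. There is a positive edge, since $u\succ0$. Thus $\mu\ge0$, and $\mu\ge1$ if $z_e>0$ for some positive edge.
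\end{proof}

We can now describe the universal Gr\"obner basis. The weights in the proof are those of \cite{TT}, added over the inner cycles.

\begin{theorem}\label{main}
Let $A$ be an integer matrix whose columns have $\ell_1$-norm at most two, and let $u$ be primitive. Then $B_u\in U_A$ if and only if $u$ is mixed.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{pure}. Let $u$ be mixed. For an edge $e$ of an inner cycle, let $\omega_e\geq1$ be the number of edges of that cycle whose sign in $u$ is opposite to that of $e$. Put $\omega_e=0$ for all other edges. Compare monomials first by their total degree in the variables outside $\supp u$, then by the weight $\omega$, and then by any term order. This defines a term order $\prec$. Replacing $u$ by $-u$ does not change $\omega$, so we may assume that $u\succ0$.

For every block $B$ we have $\sum_{e\in B}\omega_eu_e=0$. The description of the ratio of $g_\pi$ therefore gives
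\[
\omega\cdot g_\pi=2\sum_{e\in\pi}\omega_e>0
\]
for every positive or negative arc $\pi$. So \eqref{ineq} holds, and $B_u\in\GB$ by Theorem \ref{orders}.
\end{proof}

Theorem \ref{orders} also tells which elements of $U_A$ come from special orders.

\begin{corollary}\label{lex}
Let $u$ be primitive. There is a lexicographic order with $u\succ0$ and $B_u\in\GB$ if and only if $u$ is mixed and some positive edge $e$ lies in $\supp c_\pi$ for every positive arc $\pi$ and for no negative arc $\pi$.
\end{corollary}

\begin{proof}
Given such an order, $u$ is mixed by Proposition \ref{pure}. Let $x_e$ be the largest variable in $\supp u$. Then $u_e>0$, and \eqref{ineq} forces $(g_\pi)_e\ge0$ for all positive and negative arcs. This is the stated condition on $e$.

Conversely, order the variables decreasingly as follows: those outside $\supp u$, then $x_e$, then the negative edges, then the other positive edges. We have $u\succ 0$ and $(g_\pi)_e\ge0$. By \eqref{sign}, $g_\pi$ is nonnegative on all negative edges. It is nonzero on some negative edge of the cycle of $\pi$, because $u$ is mixed. So \eqref{ineq} holds and Theorem \ref{orders} applies.
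\end{proof}

\begin{example}
Take a cycle with edges $e_1,\dots,e_{10}$, and let $u$ be $1$ on $e_1,\dots,e_5$ and $-1$ on $e_6,\dots,e_{10}$. Attach a triangle at each of the eight vertices where two edges of the same sign meet. We obtain a simple graph on $26$ vertices, and $u$ extends to a mixed primitive vector with entries $\pm1$. So $B_u$ is in the universal Gr\"obner basis.

The edges $e_2$ and $e_4$ are positive arcs, and $c_{e_2}$ and $c_{e_4}$ have disjoint supports. The arcs $e_7$ and $e_9$ play the same role for $-u$. By Corollary \ref{lex}, $B_u$ is in no reduced lexicographic Gr\"obner basis. Suppose that $B_u\in\GB$ for a graded reverse lexicographic order, say with $u\succ0$, and let $x_f$ be the smallest variable in $\supp u$. Then $u_f<0$, and \eqref{ineq} forces $(g_\pi)_f\le0$. Hence $f\in\supp c_\pi$ for every positive arc $\pi$, which is impossible. The same argument applies in any larger graph. Thus for the complete graph $K_n$ with $n\ge26$, the lexicographic and reverse lexicographic reduced Gr\"obner bases together form a proper subset of the universal Gr\"obner basis.
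\end{example}

\section{Complexity bounds}

One would like to have a criterion as simple as Theorem \ref{main} for hypergraphs, or at least for all matrices with two nonzero entries in each column. We now show that none exists unless $\mathrm P=\mathrm{NP}$.

The \emph{type} of a column is the multiset of its nonzero entries. The \emph{length} of a type is the number of its entries, and its \emph{norm} is the sum of their absolute values. For a set $\T$ of types, a \emph{$\T$-matrix} is a matrix all of whose columns have their type in $\T$. Let $\UGB(\T)$ be the following problem: given a $\T$-matrix $A$ and a vector $u$ that is known to be primitive, decide whether $B_u\in U_A$.

\begin{theorem}\label{dichotomy}
Let $\T$ be a set of types such that the entries of its types of length at least two have greatest common divisor $1$.
\begin{enumerate}
\item If every type in $\T$ has norm at most two, then $\UGB(\T)$ is solvable in polynomial time.
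\item Otherwise $\UGB(\T)$ is coNP-hard. More precisely, from a simple graph $H$ one can construct in polynomial time a $\T$-matrix $A$, whose columns have distinct supports, and a primitive vector $u$ with the following property. The binomial $B_u$ belongs to every reduced Gr\"obner basis of $I_A$ if $H$ is not $3$-colorable, and to none if $H$ is $3$-colorable.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $(1,1)\in\T$, and so for every class that contains the graphs. Dividing $A$ by an integer does not change $I_A$. Hence the theorem also classifies all sets $\T$ without types of length one, and all sets of types of monomials of one fixed degree that are not all pure powers.

Part (1) follows from Theorem \ref{main} by computing the blocks of $G_u$. For part (2) we build matrices that behave like a single column with a coefficient in $\{0,1\}$. The use of gaps in the admissible degrees of a vertex, in cases (b) and (c) below, goes back to the work of L.~Lov\'asz on general factors \cite{L}.

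A \emph{switch} consists of a $\T$-matrix, a division of its rows into \emph{inner} and \emph{outer} rows, and an integer vector $g$ without zero entries, subject to the following condition. The integer vectors $z$ that are annihilated by the inner rows and satisfy $g^-+z\ge0$ are exactly $0$ and $g$. The \emph{output} of the switch is the list of the values of the outer rows on $g$. When we use a switch inside a larger matrix, no other column meets its inner rows, and $u$ restricts to $g$ on its columns. Each $z\in Z(u)$ then restricts to $\xi g$ with $\xi\in\{0,1\}$. We call $\xi$ the \emph{state} of the switch. The switch contributes $\xi$ times its output to the outer rows.

Call a positive integer $p$ \emph{available} if $\T$ contains a type $(\tau_1,\dots,\tau_r)$ with $r\ge2$ and $|\tau_1|=p$. Take two columns of this type that have $\tau_2,\dots,\tau_r$ in the same $r-1$ inner rows and have $\tau_1$ in two different outer rows. With $g=(1,-1)$ this is a switch, since its conditions read $z_1+z_2=0$, $z_1\ge0$ and $z_2\ge-1$. Its output consists of $-p$ and $p$. We call it a \emph{$p$-wire} from the row with output $-p$ to the row with output $p$.

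\begin{lemma}\label{switch}
In case (2) of Theorem \ref{dichotomy} there is an available $p$ such that for every $k\ge1$ there is a switch $D_k$, with $O(k)$ columns, whose output consists of $k$ entries $p$ and $k$ entries $-p$. The columns of $D_k$ have distinct supports, and each of them meets an inner row.
\end{lemma}

\begin{proof}
A $p$-wire serves as $D_1$. Given $D_k$ and $D_2$, identify a row of $D_k$ with output $p$ with a row of $D_2$ with output $-p$, and declare this row inner. It forces the two states to agree, and we obtain $D_{k+1}$. So it suffices to construct $D_2$. There are three cases.

(a) \emph{$\T$ contains a type $(\tau_1,\dots,\tau_r)$ with $r\ge3$.} Put $p=|\tau_1|$. Take four columns of this type and $g=(1,-1,1,-1)$. The entries $\tau_1$ lie in four different outer rows, and all other rows are inner. Columns $1$ and $2$ share the row of $\tau_2$, and so do columns $3$ and $4$. Columns $2$ and $3$ share the rows of $\tau_3,\dots,\tau_r$, and so do columns $4$ and $1$. The inner rows force $z=\xi g$, and the inequalities force $\xi\in\{0,1\}$.

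(b) \emph{There are two available numbers $p<q$.} Put $d=\gcd(p,q)$ and $\ell=q/d\ge2$. Take two new inner rows $\alpha$ and $\beta$ and four outer rows. Run $p$-wires from two of the outer rows to $\alpha$, and from $\beta$ to the other two. Add $\ell-2$ further $p$-wires from $\beta$ to $\alpha$, and $p/d$ $q$-wires from $\alpha$ to $\beta$. Suppose that $i$ of the $\ell$ $p$-wires at $\alpha$ and $j$ of the $q$-wires are in state $1$. Row $\alpha$ gives $pi=qj$, so $(i,j)$ is $(0,0)$ or $(\ell,p/d)$. The same holds at $\beta$. Hence all wires have the same state.

(c) \emph{Neither (a) nor (b) holds.} By the hypothesis on the greatest common divisor, all types of length two have entries $\pm1$. So $\T$ contains a type $(b)$ with $\ell=|b|\ge3$. Put $p=1$ and arrange the $p$-wires as in (b). Instead of the $q$-wires add two columns of type $(b)$, one in row $\alpha$ and one in row $\beta$, on which $g$ is $-b/\ell$ and $b/\ell$ respectively. The number of wires at $\alpha$ in state $1$ is divisible by $\ell$, so it is $0$ or $\ell$. The same holds at $\beta$. Since $\ell-2\ge1$ wires join $\beta$ to $\alpha$, all wires have the same state $\xi$. The rows $\alpha$ and $\beta$ then force $z=\xi g$ on the two added columns.

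The statements about supports are clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(2)]
Deciding $3$-colorability is NP-complete \cite{GJ}, so it suffices to construct $A$ and $u$. We first encode $H$ by a linear system. The colors $c$ are the elements of $\Z/3\Z$. The \emph{binary} unknowns, with values in $\{0,1\}$, are $t_c$, $y_{v,c}$ and $y_{f,c}$, for all colors $c$, vertices $v$ and edges $f$ of $H$. There are three more unknowns $s_c\in\N$. We call the following sets \emph{triples}:
\[
\{y_{v,0},y_{v,1},y_{v,2}\}\ \text{ for a vertex $v$},\qquad
\{y_{v,c},y_{v',c},y_{f,c}\}\ \text{ for an edge $f=vv'$ and a color $c$}.
\]
The system is
\begin{equation}\label{system}
\begin{aligned}
y+y'+y''-t_0-t_1-t_2&=0&&\text{for every triple }\{y,y',y''\},\\
s_c+t_c-t_{c+1}-t_{c+2}&=0&&\text{for every color }c.
\end{aligned}
\end{equation}
It has the solutions $\mathbf 0$ and $\mathbf 1$, in which all unknowns equal $0$ or all equal $1$.

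Put $\sigma=t_0+t_1+t_2$. Since $s_c=\sigma-2t_c\ge0$, we have $\sigma\ne1$. The values $\sigma=0$ and $\sigma=3$ give only $\mathbf0$ and $\mathbf1$. If $\sigma=2$, then some $s_c$ equals $2$ and every triple contains exactly one zero. In that case, giving $v$ the color $c$ with $y_{v,c}=0$ is a proper coloring of $H$.

Conversely, let $\chi$ be a proper coloring. For $j\in\Z/3\Z$ we get a solution with $\sigma=2$ as follows. Put $t_j=0$ and $y_{v,\chi(v)+j}=0$. For $f=vv'$ put $y_{f,c}=0$, where $c$ is the color different from $\chi(v)+j$ and $\chi(v')+j$. Set all other binary unknowns equal to $1$. Then $s_j=2$ and the other two $s_c$ vanish. Each binary unknown is zero in exactly one of these three solutions, so their sum is $2\cdot\mathbf1$.

We now realize \eqref{system} by a $\T$-matrix. Let $p$ be as in Lemma \ref{switch}, and fix $\tau=(\tau_1,\dots,\tau_r)\in\T$ with $r\ge2$ and $|\tau_1|=p$. For each equation $\rho$ take $r$ rows $(\rho,1),\dots,(\rho,r)$. For each $s_c$ take one column, with the entries $\tau_j$ in the rows $(\rho,j)$ of its equation, and let $u$ be $1$ on this column.

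Consider a binary unknown that occurs in the equations $\rho_1,\dots,\rho_k$, with coefficients $\delta_1,\dots,\delta_k\in\{\pm1\}$. Take a copy of $D_k$. For each $i$ take a new row $\lambda_i$ and a new column, which has $\tau_1$ in row $\lambda_i$ and $\tau_j$ in row $(\rho_i,j)$ for $j\ge2$. Let $u$ be $\delta_i$ on this column. Identify one outer row of $D_k$ of output $-\delta_i\tau_1$ with $\lambda_i$, and one of output $\delta_i\tau_1$ with $(\rho_i,1)$. As $i$ varies, this uses every outer row once.

This defines $A$ and $u$ in polynomial time. The columns have distinct supports. Indeed, this holds within each copy of $D_k$, and only the columns of that copy meet its inner rows. Among the remaining columns only one meets a given row $\lambda_i$, and the three columns of the $s_c$ belong to different equations.

If the copy of $D_k$ has state $\xi$, then row $\lambda_i$ forces the value $\delta_i\xi$ on the $i$th new column. This value satisfies the inequality in the definition of $Z(u)$. The total contribution of the unknown to row $(\rho_i,j)$ is then $\delta_i\xi\tau_j$ for every $j$. So row $(\rho,j)$ states $\tau_j$ times the equation $\rho$. Consequently there is an injective linear map that takes the set of solutions of \eqref{system} onto $Z(u)$ and takes $\mathbf1$ to $u$.

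If $z\in\ker_\Z A$ satisfies $z^+\le u^+$ and $z^-\le u^-$, then $z\in Z(u)$, and the corresponding solution has all $s_c\le1$. So $\sigma\neq2$, and $z$ is $0$ or $u$. Thus $u$ is primitive. If $H$ is not $3$-colorable, then $Z(u)=\{0,u\}$, and $B_u$ is in every reduced Gr\"obner basis by Lemma \ref{criterion}. If $H$ is $3$-colorable, then $2u$ is a sum of three elements of $Z(u)\setminus\{0,u\}$, and $B_u\notin U_A$ by Lemma \ref{obstruction}.
\end{proof}

A \emph{weighted oriented graph} is an oriented simple graph with a positive integer weight on each vertex. In its matrix, an edge from $v$ to $v'$ has the entry $1$ in row $v$ and the weight of $v'$ in row $v'$, see \cite{BKLO}.

\begin{corollary}
It is coNP-hard to decide whether a given primitive binomial belongs to the universal Gr\"obner basis, for each of the following classes:
\begin{enumerate}
\item $r$-uniform hypergraphs, for any fixed $r\ge3$;
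\item weighted oriented graphs with weights $1$ and $w$, for any fixed $w\ge2$;
\item matrices all of whose circuits have entries in $\{0,\pm1,\pm2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) let $\T$ consist of the type $(1,\dots,1)$ of length $r$.

For (2) take $\T=\{(1,1),(1,w)\}$ and use case (b) with $p=1$ and $q=w$. Take $\tau=(1,1)$ and build the $1$-wires from this type. The entry $w$ occurs only in the rows $\alpha$ and $\beta$ of the copies of $D_2$. Give these rows weight $w$ and all other rows weight $1$. Every column meets a row of weight $1$, since a column that meets $\alpha$ or $\beta$ also meets the inner row of its wire. Direct each column of type $(1,w)$ towards the row of its entry $w$, and each other column towards a row of weight $1$. The supports are distinct, so this is a weighted oriented graph with matrix $A$.

For (3) take $\T=\{(1,-1),(2,-2)\}$. A $\T$-matrix arises from the incidence matrix of a directed graph by doubling some columns. Its circuits are therefore supported on cycles and have entries in $\{0,\pm1,\pm2\}$.
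\end{proof}

By Theorem \ref{graver}, the circuits of a bidirected graph have entries in $\{0,\pm1,\pm2\}$. Part (3) shows that this property alone is not enough for a result like Theorem \ref{main}.

\begin{remark}
Cases (a) and (b) of Lemma \ref{switch} do not use the hypothesis on the greatest common divisor. So the sets $\T$ that are not classified here are of two kinds. In the first all types have length one. In the second all longer types are $(\pm d,\pm d)$ for a single $d\ge2$, and some type of length one is not divisible by $d$. Neither kind contains the graphs, and we leave their classification open.
\end{remark}

\end{document}
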